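\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{{\bm\epsilon}}
\newcommand{\bN}{{\bm N}}
\newcommand{\bn}{{\bm n}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Vo}{V^{\{0\}}}
\newcommand{\Ent}{\mathrm{Ent}}
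\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\large\bf A short proof of the multi-cut expansion for $\beta$ matrix models}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Borot and Guionnet proved that the partition function of an off-critical $\beta$ matrix model with several cuts has an expansion to all orders in $\frac1N$, modulated by a Theta function. We give a short and self-contained proof. It covers all $\beta>0$, soft and hard edges, and potentials with complex subleading terms. An analytic change of variables turns the model with fixed filling fractions into a product of classical ensembles, tilted by a quadratic statistic. We expand the tilt by substituting one Dyson--Schwinger equation into itself and solving a scalar differential equation. The one-cut expansion is not an input, and the expansion of the correlators is a corollary.
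\end{abstract}

\noindent\textbf{MSC Classification:} 60B20, 15B52, 41A60

\section{Introduction}

The subject of this article is the large $N$ behaviour of the partition function of $\beta$-ensembles. When the eigenvalues fill one segment, the Dyson--Schwinger equations yield a central limit theorem \cite{J} and an expansion in powers of $\frac1N$ \cite{BG1}. When they fill several segments, the number of eigenvalues in each segment fluctuates and the expansion acquires oscillating terms. These terms were predicted in \cite{BDE,E}. Shcherbina \cite{S1} established the prediction up to $o(1)$, and Borot and Guionnet \cite{BG2} established it to all orders. Their method was extended to more general interactions in \cite{BGK1} and is presented in the book \cite{G}. Discrete models are studied in \cite{BGG}.

We give a simpler proof of the central result of \cite{BG2}, its Theorem~1.5. On the way we reprove its Theorems~1.3 and~1.4, on the model with fixed filling fractions. No result of \cite{BG1,BG2} is used. Besides textbook analysis and potential theory, the only input is the Selberg integral. We do not revisit the applications given in \cite{BG2}.

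Our starting point is an idea of Shcherbina \cite{S2}. To prove bulk universality, she changed variables by the monotone map from the semicircle law to the equilibrium measure, and then linearised the resulting quadratic statistic by Gaussian integrals. She remarked that this change of variables also simplifies global problems, among them the expansion of the partition function, but did not develop that expansion there. We use such a map on all cuts at once, with hard edges allowed, and we do not linearise. Other debts are recorded in \S\,\ref{strategy}.

\subsection{Definitions}

Fix $\beta>0$. We set $\gamma=\beta/2$, $G(x)=-\ln|x|$ and $\Delta(\lambda)=\prod_{i<j}|\lambda_i-\lambda_j|$, and we write $\mu(f)$ for $\int f\,\dd\mu$. Let $\sB\subseteq\mathbb R$ be a finite disjoint union of closed intervals, which may be unbounded. The partition function is
\begin{equation}\label{Z}
Z_N^{V;\sB}=\int_{\sB^N}\Delta(\lambda)^\beta\prod_{i=1}^Ne^{-\gamma NV(\lambda_i)}\,\dd\lambda_i .
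\end{equation}
The potential $V$ may depend on $N$, and its limit is denoted $\Vo$. The energy and the entropy of a probability measure are
\[
E[\mu]=\gamma\,\mu(\Vo+G*\mu),\qquad \Ent[\mu]=-\int\ln\frac{\dd\mu}{\dd x}\,\dd\mu .
\]
For $\Vo$ continuous and confining, $E$ has a unique minimiser $\mu_\star$ on $\sB$, the equilibrium measure. Its support $\sS$ is compact. It is characterised by the Euler--Lagrange condition: $\Vo+2G*\mu_\star$ equals its minimum value $\mu_\star$-almost everywhere \cite{ST,AGZ}. If the masses of several segments are prescribed, the same condition applies on each segment separately.

\subsection{Assumptions}

\begin{hypothesis}\label{hyp}\leavevmode
\begin{itemize}
\item (Regularity and confinement) $V:\sB\to\mathbb C$ is continuous and converges uniformly to a real function $\Vo$. If $\sB$ is unbounded, $\liminf_{|x|\to\infty}\Vo(x)/(2\ln|x|)>1$.
\item (Cuts) $\sS$ consists of $g+1$ disjoint segments $\sS_h=[\alpha_h^-,\alpha_h^+]$ of positive length, $0\le h\le g$.
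\item (Large deviations) For some constant $c_\star$, the function $U_\star=\Vo+2G*\mu_\star-c_\star$ vanishes on $\sS$ and is positive on $\sB\setminus\sS$.
\item (Off-criticality) On $\sS_h$, the density of $\mu_\star$ is $(x-\alpha_h^-)^{\pm1/2}(\alpha_h^+-x)^{\pm1/2}$ times a positive continuous function. An edge with exponent $+\frac12$ is called soft and is interior to $\sB$. An edge with exponent $-\frac12$ is called hard and is a boundary point of $\sB$.
\item (Expansion) $\Vo$ extends holomorphically near $\sS$. On a neighbourhood of $\sS$ in $\sB$, there are smooth complex functions $V^{\{k\}}$ such that $V=\sum_{k=0}^KN^{-k}V^{\{k\}}+O(N^{-K-1})$ in $C^l$ norm, for all $K$ and $l$.
\end{itemize}
\end{hypothesis}

Hypotheses~1.1 and~1.3 of \cite{BG2} imply these. Indeed, their potential $\mathcal V_1+\overline{\mathcal V_2}$ agrees on the real line with the holomorphic function $\mathcal V_1(z)+\overline{\mathcal V_2(\bar z)}$, so Cauchy's estimates give the last item.

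\subsection{The result with fixed filling fractions}

Let $\sA=\bigcup_h\sA_h\subseteq\sB$, where the $\sA_h$ are disjoint segments and $\sA_h$ is a neighbourhood of $\sS_h$ in $\sB$. Given $\bN=(N_1,\dots,N_g)$, put $N_0=N-\sum_{h\ge1}N_h$. Let $Z_\bN^{V;\sA}$ be the integral \eqref{Z} taken over $\prod_h\sA_h^{N_h}$, and let
\[
\widehat Z_\bN^{V;\sA}=\frac{N!}{\prod_{h=0}^gN_h!}\,Z_\bN^{V;\sA}.
\]
For $\eps=(\epsilon_1,\dots,\epsilon_g)$ put $\epsilon_0=1-\sum_{h\ge1}\epsilon_h$. Let $\mu_\eps$ be the minimiser of $E$ among the measures on $\sA$ with mass $\epsilon_h$ on each $\sA_h$. Finally, $\eps_\star=(\mu_\star(\sS_h))_{1\le h\le g}$.

\begin{theorem}\label{fixed}
Under Hypothesis~\ref{hyp}, there are a closed ball $\cO$ centred at $\eps_\star$ and smooth functions $\eps\mapsto F_\eps^{\{k\}}$ on $\cO$ with the following property. For every $K\ge0$, uniformly for $\bN/N\in\cO$,
\begin{equation}\label{fixedexp}
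\widehat Z_\bN^{V;\sA}=N^{\gamma N+\varkappa}\exp\Big(\sum_{k=-2}^KN^{-k}F_{\bN/N}^{\{k\}}+O(N^{-K-1})\Big),
\end{equation}
where $\varkappa=\frac12+\frac1{24}(\#\mathrm{soft}+3\,\#\mathrm{hard})(\gamma+\gamma^{-1}-3)$. The first two coefficients are
\begin{gather*}
F_\eps^{\{-2\}}=-E[\mu_\eps],\qquad
F_\eps^{\{-1\}}=-\gamma\,\mu_\eps(V^{\{1\}})+(1-\gamma)\,\Ent[\mu_\eps]+C_\gamma,\\
C_\gamma=(\gamma-1)\ln\gamma+\gamma\ln(2\pi/e)-\ln\Gamma(\gamma).
\end{gather*}
At $\eps_\star$, the function $F^{\{-2\}}$ has zero gradient and negative definite Hessian.
\end{theorem}

The expansion determines the $F^{\{k\}}_\eps$ at rational $\eps$, hence everywhere, so they coincide with those of \cite{BG2}. The correlator $W_{n;\bN}(z_1,\dots,z_n)$ is the joint cumulant, in this model, of the $n$ variables $\sum_i(z_j-\lambda_i)^{-1}$.

\begin{corollary}\label{corr}
Uniformly for $\bN/N\in\cO$ and for $z_1,\dots,z_n$ in compact subsets of $\mathbb C\setminus\sA$,
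\[
W_{n;\bN}=\sum_{k=n-2}^KN^{-k}\,W_{n;\bN/N}^{\{k\}}+O(N^{-K-1}),
\]
where the coefficients $W_{n;\eps}^{\{k\}}$ are smooth in $\eps$.
\end{corollary}

\subsection{Main result in the multi-cut regime}

We denote by $(F_\star^{\{k\}})^{(j)}$ the tensor of $j$-th derivatives of $F^{\{k\}}_\eps$ at $\eps_\star$. Set $T^{\{0\}}=1$ and, for $k\ge1$,
\begin{equation}\label{T}
T^{\{k\}}[\bn]=\sum_{r=1}^k\frac1{r!}\sum_{\substack{k_i\ge-2,\ j_i\ge1,\ k_i+j_i>0\\ \sum_{i=1}^r(k_i+j_i)=k}}\ \prod_{i=1}^r\frac{(F_\star^{\{k_i\}})^{(j_i)}\cdot\bn^{\otimes j_i}}{j_i!}.
\end{equation}
We need the Siegel Theta function with characteristics $(-N\eps_\star,\bm 0)$:
\[
\vartheta_N(\bm v|\bm\tau)=\sum_{\bn\in\mathbb Z^g-N\eps_\star}e^{\ii\pi\,\bn\cdot\bm\tau\bn+2\ii\pi\,\bm v\cdot\bn}.
\]

\begin{theorem}\label{main}
Assume Hypothesis~\ref{hyp}, and let $\bm v_\star=(F_\star^{\{-1\}})'/2\ii\pi$ and $\bm\tau_\star=(F_\star^{\{-2\}})''/2\ii\pi$. For every $K\ge0$,
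\[
Z_N^{V;\sB}=N^{\gamma N+\varkappa}\exp\Big(\sum_{k=-2}^KN^{-k}F_\star^{\{k\}}\Big)
\bigg\{\sum_{k=0}^KN^{-k}\,T^{\{k\}}\Big[\frac{\nabla_{\bm v}}{2\ii\pi}\Big]\vartheta_N(\bm v_\star|\bm\tau_\star)+O(N^{-K-1})\bigg\}.
\]
The same formula holds for $Z_N^{V;\sA}$.
\end{theorem}

\subsection{Strategy of the proof}\label{strategy}

Section~\ref{conc} proves two rough estimates for ordinary $\beta$-ensembles. Section~\ref{transport} constructs an analytic map $\zeta_\eps$ which carries semicircle, Mar\v cenko--Pastur or arcsine laws onto the pieces of $\mu_\eps$. In the new variables, the partition function is an explicit factor times $\mathbb E_0[e^X]$. Here $\mathbb E_0$ refers to independent classical ensembles, and $X$ is a polynomial of degree two in the centred empirical measure.

The core of the proof is Section~\ref{DS}. There, repeated integration by parts shows that $z(t)=\mathbb E_0[e^{tX}]$ satisfies
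\[
z'(t)=a(t)\,z(t)+O\big(N^{-K-1}\,\mathbb E_0[1+|e^X|]\big),\qquad 0\le t\le1,
\]
where $a(t)$ is a polynomial in $\frac1N$. Solving this equation gives Theorem~\ref{fixed} (Section~\ref{partition}). Taylor's formula then gives Theorem~\ref{main} (Section~\ref{sum}).

This route removes the following parts of the proof in \cite{BG2}.
\begin{itemize}
\item That proof first decouples the cuts and then deforms each one-cut model, and each stage has its own master operator to invert. Here there is one interpolation and one inversion. The entropy term is the Jacobian of $\zeta_\eps$.
\item It finds the order of the correlators, their leading terms and their expansions by successive inductions. Here a count of degrees takes their place.
\item It needs concentration and large deviation estimates along the interpolation, and the two-constants theorem for complex potentials. We never divide by $z(t)$, so the inequality $|e^{tX}|\le1+|e^X|$ settles both points.
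\item It obtains smoothness in $\eps$ from Lipschitz bounds, Rademacher's theorem and holomorphic one-forms. Here it follows from the implicit function theorem, whose linearisation is the operator that we invert anyway.
\end{itemize}

Many of the ingredients are known. Section~\ref{conc} adapts arguments from \cite{BPS,MM} and \cite[\S\,2.6]{AGZ}. The link between transport and the master operator is used in \cite{BFG,B,BLS}. Combining positivity of the energy with compactness appears in \cite{BG2,BGK1,S2}. Dyson--Schwinger equations for centred moments are used in \cite{BGK2,G,GKL,DLP}. Studying a Laplace or Fourier transform through an approximate differential equation goes back at least to \cite{T}. The reference models are those of \cite{BG1}, and the final summation follows \cite{BDE,E,BG2}. Our contribution is to arrange these ingredients so that the steps listed above become unnecessary.

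Below, $c$ and $C$ are positive constants which may change from line to line, and $N$ is large enough.

\section{Concentration of measure and absence of outliers}\label{conc}

\subsection{Setting and statement}

Let $\rho$ be a real, compactly supported measure of mass zero. We set $\|\rho\|=\sup\{|\rho(f)|:|f|\le1,\ |f'|\le1\}$. The function $G_\eta(x)=-\frac12\ln(x^2+\eta^2)$ satisfies $G_\eta\le G$ and $G_\eta(x)-G_\eta(0)=\int_0^\infty e^{-\eta p}(\cos px-1)\,\dd p/p$. Hence
\begin{equation}\label{fourier}
\rho(G_\eta*\rho)=\int_0^\infty e^{-\eta p}\,|\hat\rho(p)|^2\,\frac{\dd p}p .
\end{equation}
By scaling, $\|G-G_\eta\|_{L^3}=C\eta^{1/3}$. So, for any measure $m$ with a density in $L^{3/2}$,
\begin{equation}\label{holder}
|(G-G_\eta)*m|\le C\eta^{1/3}\|m\|_{L^{3/2}}.
\end{equation}
If $\rho$ has such a density, we may therefore let $\eta\to0$ in \eqref{fourier}:
\begin{equation}\label{D}
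\mathfrak D^2(\rho):=\rho(G*\rho)=\int_0^\infty|\hat\rho(p)|^2\,\frac{\dd p}p,\qquad\text{which is positive unless }\rho=0 .
\end{equation}

We treat free and fixed filling fractions together. Let $\sX$ be a finite disjoint union of closed intervals, grouped into blocks $\sX_a$. Let $\mu$ be a compactly supported probability measure on $\sX$ with a density in $L^{3/2}$, whose support contains an interval $I_a$ in each block. Let $Q:\sX\to\mathbb R$ be continuous. We assume that, for suitable constants $c_a$, the \emph{effective potential}
\[
U=Q+2G*\mu-c_a\quad\text{on }\sX_a
\]
is nonnegative and vanishes on the support of $\mu$. If $\sX$ is unbounded, we also assume $\liminf_{|x|\to\infty}U(x)/\ln|x|>0$.

Suppose that the $N_a=N\mu(\sX_a)$ are integers. Let $\mathbb P$ be the probability measure on $\prod_a\sX_a^{N_a}$ with density proportional to $\Delta^\beta\prod_ie^{-\gamma N\tilde Q(\lambda_i)}$, where $\tilde Q$ is real and $|\tilde Q-Q|\le\delta_N\to0$. Put $M=\sum_i\delta_{\lambda_i}$ and $\nu=M-N\mu$.

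\begin{proposition}\label{apriori}\leavevmode
\begin{itemize}
\item[(i)] For all $u>0$, $\ \mathbb P(\|\nu\|\ge u)\le\exp(-cu^2+CN\ln N+CN^2\delta_N)$.
\item[(ii)] If $U(x)\ge c_0\ln(2+|x|)$ on a set $\mathsf F$, with $c_0>0$, then $\mathbb P(\exists i:\lambda_i\in\mathsf F)\le e^{-cN}$.
\end{itemize}
The bounds are uniform over families in which $\sX$ and $\|\mu\|_{L^{3/2}}$ stay bounded, while $|I_a|$, $\mu(\sX_a)$ and $c_0$ stay bounded below.
\end{proposition}

\subsection{Proof of Proposition~\ref{apriori}}

\emph{(i)} Let $\mathcal E=\iint_{x\ne y}G(x-y)\,\dd\nu(x)\dd\nu(y)$. The density of $\mathbb P$ is proportional to
\begin{equation}\label{dens}
\exp\big(-\gamma\mathcal E-\gamma NM(U)-\gamma NM(\tilde Q-Q)\big).
\end{equation}
Sample the points independently, $\lambda_i$ having as its law $m_i$ the normalised restriction of $\mu$ to its block. Then $M(U)=0$, the mean of $\mathcal E$ is $-\sum_im_i(G*m_i)=O(N)$, and the total entropy is $O(N)$. By Jensen's inequality, the integral of \eqref{dens} is at least $e^{-CN-\gamma N^2\delta_N}$.

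Now take $\eta=N^{-3}$. Using $G\ge G_\eta$ and \eqref{holder}, then \eqref{fourier} for $p\le1/\eta$ and $|\hat\nu|\le2N$ for $p>1/\eta$, we get
\[
\mathcal E\ \ge\ \nu(G_\eta*\nu)-NG_\eta(0)-CN^2\eta^{1/3}\ \ge\ \frac1e\int_0^\infty\frac{|\hat\nu(p)|^2}{1+p^2}\,\dd p-CN\ln N .
\]
The last integral is at least $c\|\nu\|^2$. To see this, fix a smooth compactly supported $\theta$, with values in $[0,1]$ and equal to $1$ on the support of $\mu$. If $|f|,|f'|\le1$, then
\[
|\nu(f)|\le|\nu(\theta f)|+M(1-\theta)=|\nu(\theta f)|-\nu(\theta),
\]
and $\theta f$ and $\theta$ are bounded in $H^1(\mathbb R)$. Thus $\mathcal E\ge c\|\nu\|^2-CN\ln N$. Since $\int_\sX e^{-\gamma NU}\le C$, (i) follows.

\medskip
\emph{(ii)} Let $q$ be the conditional density of $\lambda_i$ given the other points, evaluated at $\lambda_i=x$. Let $\chi$ be a smooth probability density on the interval $I_a$ of its block, and put $f_x(y)=G*\chi(y)-G_\eta(x-y)$, with $\eta$ now independent of $N$. Apply Jensen's inequality with respect to $\chi$ to the normalising constant of $q$:
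\[
\ln q\le C-\gamma N\big(Q(x)-\chi(Q)-2\delta_N\big)+2\gamma\sum_{j\ne i}f_x(\lambda_j).
\]
The two logarithms in $f_x$ cancel at infinity, so $|f_x|+|f_x'|\le C_\eta\ln(2+|x|)$ on $\mathbb R$. The sum equals $N\mu(f_x)+\nu(f_x)-f_x(x)$. By \eqref{holder} and $\chi(U)=0$,
\[
\ln q\le C-\gamma N\big(U(x)-C\eta^{1/3}-2\delta_N\big)+C_\eta(1+\|\nu\|)\ln(2+|x|).
\]
Choose $\eta$ small, and then $c_1>0$ small. On every configuration with $x\in\mathsf F$ and $\|\nu\|\le c_1N$, we obtain $q\le(2+|x|)^{-cN}$. Integrate over $x$ and over the other points, sum over $i$, and bound $\mathbb P(\|\nu\|>c_1N)$ by (i). \qed

\section{Fixed filling fractions: transport to the classical ensembles}\label{transport}

\subsection{The reference models}\label{ref}

Let $\omega=\dd x/(\pi\sqrt{1-x^2})$ be the arcsine law on $[-1,1]$. To the cut $\sS_h$ we attach a classical potential $Q_h$ with edges of the same nature. Its equilibrium measure is $\sigma_h=p_h\omega$, and its effective potential is positive off $[-1,1]$. We denote its minimal energy by $E_h$.
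\[
\begin{array}{l|ccccc}
\text{edges}&\text{domain}&Q_h&p_h&E_h/\gamma&\Ent[\sigma_h]\\\hline
\text{both soft}&\mathbb R&2x^2&2(1-x^2)&\ln2+3/4&\ln\pi-1/2\\
\text{only $\mp1$ hard}&\{\pm x\ge-1\}&2(1\pm x)&1\mp x&\ln2+3/2&\ln\pi-1\\
\text{both hard}&[-1,1]&0&1&\ln2&\ln(\pi/2)
\end{array}
\]
Let $\sT_k$ and $\sU_k$ be the Chebyshev polynomials. The table follows from the classical formulas
\begin{equation}\label{cheb}
G*\omega=\ln2,\qquad G*(\sT_k\omega)=\sT_k/k\quad(k\ge1)\qquad\text{on }[-1,1].
\end{equation}
For a smooth function $f$, equal to $\sum_kf_k\sT_k$ on $[-1,1]$, define
\[
Df(x,y)=\frac{f(x)-f(y)}{x-y},\qquad Hf(x)=\int Df(x,y)\,\dd\omega(y),\qquad\rho_f=\Big(\sum_kkf_k\sT_k\Big)\omega .
\]
In all three cases $Hp_h=-Q_h'/2$. Moreover $H\sT_k=\sU_{k-1}=\sT_k'/k$ and $H((1-x^2)\sU_{k-1})=-\sT_k$. By orthogonality and density of polynomials, it follows that
\begin{gather}
H\big((1-x^2)Hf\big)=\omega(f)-f,\label{HH}\\
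\omega\big((1-x^2)\,u'\,Hf\big)=\rho_f(u)=\rho_u(f),\qquad\rho_f(f)=\mathfrak D^2(\rho_f).\label{sym}
\end{gather}
On any segment containing $[-1,1]$, the operators $D$ and $H$ are bounded from $C^{l+1}$ to $C^l$, so \eqref{HH} holds on the whole segment.

Let $\sI$ be the disjoint union of $g+1$ copies of $[-1,1]$, and let $\sigma_\eps$ be the measure equal to $\epsilon_h\sigma_h$ on the $h$-th copy. In formulas on $\sI$ or its neighbourhoods, $h$ is the index of the copy containing the variable. The operations $H$, $\omega$ and $f\mapsto\rho_f$ act on each copy separately, so $\omega(f)$ is a locally constant function. We set $Df(x,y)=0$ if $x$ and $y$ lie in different copies. For a map $\zeta$ we define
\[
R_\zeta(x,y)=\begin{cases}\ln D\zeta(x,y)&\text{if $x$ and $y$ lie in the same copy,}\\ \ln|\zeta(x)-\zeta(y)|&\text{otherwise.}\end{cases}
\]
Our aim is to solve, for $\zeta$ and constants $c_h$,
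\begin{equation}\label{normal}
\Vo(\zeta(x))-2\int R_\zeta(x,y)\,\dd\sigma_\eps(y)=\epsilon_hQ_h(x)+c_h .
\end{equation}

\subsection{The transport map at the equilibrium filling fractions}

\begin{lemma}\label{zetastar}
Let $\zeta_\star$ map the $h$-th copy of $[-1,1]$ increasingly onto $\sS_h$ and push $\sigma_{\eps_\star}$ to $\mu_\star$. Then $\zeta_\star$ is analytic near $\sI$, has positive derivative on $\sI$, and solves \eqref{normal} near $\sI$ for $\eps=\eps_\star$.
\end{lemma}

\begin{proof}
Rescale $\sS_h$ to $[-1,1]$, and let $m$ be the restriction of $\mu_\star$ to it. Since $U_\star=0$ there, and the other cuts are at a positive distance, $G*m$ agrees on $[-1,1]$ with an analytic function. By \eqref{cheb}, $m(\sT_k)=k\,\omega(\sT_k\,G*m)$ decays exponentially. So $m$ has an analytic density with respect to $\omega$. By off-criticality, its density with respect to $\sigma_h$ is then analytic and positive on $[-1,1]$.

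This proves the first two claims at interior points. Within distance $u$ of an edge, each of the two measures has mass $u^sa(u)$, with the same $s\in\{\frac12,\frac32\}$ and with $a$ analytic, $a(0)>0$. The $1/s$-th powers of these masses are analytic local coordinates, and $\zeta_\star$ is the change from one to the other. So the claims hold at the edges too.

On $\sI$, equation \eqref{normal} is the difference of the Euler--Lagrange equalities for $\mu_\star$ and for $\epsilon_{\star,h}\sigma_h$. It extends by analyticity.
\end{proof}

Let $\Omega$ be the complex $r$-neighbourhood of $\sI$, again a disjoint union. Let $\sJ=\bigsqcup_h\sJ_h\subset\Omega$ be obtained by prolonging $\sI$ by $r/2$ beyond each soft edge. We fix $r$ so small that:
\begin{itemize}
\item $\zeta_\star$ is holomorphic near $\overline\Omega$, and $\Vo$ is holomorphic near $\zeta_\star(\overline\Omega)$;
\item the arguments $D\zeta_\star$ and $\pm(\zeta_\star(x)-\zeta_\star(y))$ of the logarithms in $R_{\zeta_\star}$ have positive real part on $\overline\Omega\times\overline\Omega$;
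\item $\zeta_\star(\sJ)$ is interior, relative to $\sB$, both to $\sA$ and to the set where $V$ has its expansion.
\end{itemize}
Let $\cB$ be the Banach space of bounded holomorphic functions on $\Omega$ that are real at real points. By the maximum principle, $|Df|\le2\|f\|_\cB/r$ on $\Omega\times\sI$, so $H$ is bounded on $\cB$.

From now on $\zeta$ lies in a small ball of $\cB$ around $\zeta_\star$. It is then injective on $\sJ$, with $\zeta'>0$. The function $\Vo\circ\zeta\in\cB$ depends smoothly on $\zeta$. So does $R_\zeta$, in the sup norm on $\Omega\times\sI$ and in every $C^l(\sJ^2)$. Indeed, each is obtained by substituting a bounded linear function of $\zeta$ into a holomorphic function.

\subsection{The master operator and its inverse}

Write $R=R_\zeta$. For $t\in[0,1]$, the master operator is
\[
\Xi_t\psi(x)=\int\big(D\psi(x,y)+t\,\partial_2R(x,y)\,\psi(y)\big)\,\dd\sigma_\eps(y)-\tfrac12\epsilon_hQ_h'(x)\psi(x).
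\]
The Leibniz rule for $D$ gives $\Xi_0\psi=\epsilon_hH(p_h\psi)$. We therefore try
\[
\psi_f=\frac{1-x^2}{\epsilon_h\,p_h}\,Hf .
\]
The prefactor is a polynomial which vanishes at the hard edges. By \eqref{HH} and \eqref{sym},
\begin{equation}\label{Xi}
\Xi_t\psi_f=\omega(f)-(1-t\cK)f,\qquad\text{where}\quad\cK f(x)=\rho_f\big(R(x,\cdot)\big)=\rho_{R(x,\cdot)}(f).
\end{equation}

\begin{lemma}\label{inv}
For $t\in[0,1]$, the operator $1-t\cK$ is invertible on every $C^l(\sJ)$, and its inverse is smooth in $(t,\zeta)$. For $\zeta=\zeta_\star$ it is also invertible on $\cB$.
\end{lemma}

\begin{proof}
The last expression in \eqref{Xi} shows that $\cK$ is bounded from $C(\sI)$ to each $C^l(\sJ)$, with smooth dependence on $\zeta$. For $\zeta=\zeta_\star$ it is also bounded from $C(\sI)$ to $\cB$. In view of the identity $(1-t\cK)^{-1}=1+t\cK(1-t\cK)^{-1}$, it suffices to invert on $C(\sI)$. There $\cK$ is compact, so only injectivity is needed.

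Let $f=t\cK f$, with $f$ real. Then $f$ is smooth. By \eqref{sym} and the definition of $R$, we have $\rho_f(\cK f)=\rho_f(f)-\mathfrak D^2(\zeta_*\rho_f)$. Integrating the equation against $\rho_f$ thus gives
\[
(1-t)\,\rho_f(f)+t\,\mathfrak D^2(\zeta_*\rho_f)=0 .
\]
By \eqref{D} and \eqref{sym}, this forces $\rho_f=0$. Hence $\cK f=0$ and $f=0$.
\end{proof}

\subsection{Dependence on the filling fractions}

\begin{proposition}\label{family}
There are a closed ball $\cO$ centred at $\eps_\star$ and a smooth family $(\zeta_\eps,c_h(\eps))_{\eps\in\cO}$ of solutions of \eqref{normal} on $\Omega$ such that $\sA_\eps:=\zeta_\eps(\sJ)\subseteq\sA$ and $\mu_\eps=(\zeta_\eps)_*\sigma_\eps$. For each neighbourhood $\sJ'$ of $\sI$ in $\sJ$, the effective potential $U_\eps$ of $\mu_\eps$ has a positive lower bound on $\sA\setminus\zeta_\eps(\sJ')$, uniform in $\eps$.
\end{proposition}

\begin{proof}
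For small $f\in\cB$ put $\zeta=\zeta_\star+\zeta_\star'\psi$, where $\psi=\psi_f$ is computed at $\eps_\star$. With the constants $c_h(\eps_\star)$ of Lemma~\ref{zetastar}, define
\[
\Phi(f,\eps)=\Vo\circ\zeta-2\int R_\zeta(\cdot,y)\,\dd\sigma_\eps(y)-\epsilon_hQ_h-c_h(\eps_\star)+2\omega(f)\ \in\ \cB .
\]
This map is smooth and vanishes at $(0,\eps_\star)$. The first variation of $R_\zeta$ at $f=0$ is $\psi(x)\partial_1R+\psi(y)\partial_2R+D\psi$. Together with the $x$-derivative of \eqref{normal} for $\zeta_\star$, this gives
\[
\partial_f\Phi(0,\eps_\star)\,f=-2\,\Xi_1\psi_f+2\omega(f)=2(1-\cK)f .
\]
By Lemma~\ref{inv} and the implicit function theorem, $\Phi=0$ has a smooth solution $f_\eps$ with $f_{\eps_\star}=0$. This solves \eqref{normal}. The hard edges do not move, so $\sA_\eps\subseteq\sA$ if $\cO$ is small.

Let $\mu=(\zeta_\eps)_*\sigma_\eps$. On $\sJ_h$, equation \eqref{normal} reads
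\[
(\Vo+2G*\mu)\circ\zeta_\eps=\epsilon_h(Q_h+2G*\sigma_h)+c_h .
\]
So on $\sA_\eps$ the effective potential of $\mu$ is $\epsilon_h$ times that of the reference model, composed with $\zeta_\eps^{-1}$. The set $\sA\setminus\sA_\eps$ stays away from $\sS$. On it the effective potential is uniformly close to $U_\star$, hence has a positive lower bound, if $\cO$ is small. In particular $\mu$ satisfies the Euler--Lagrange condition on each $\sA_h$, so $\mu=\mu_\eps$.
\end{proof}

Consequently, Proposition~\ref{apriori} applies to $\mu_\eps$, on $\sA$ or on $\sA_\eps$, uniformly in $\eps\in\cO$.

\section{Fixed filling fractions: the Dyson--Schwinger equation}\label{DS}

\subsection{The model in the new variables}

Let $\eps=\bN/N\in\cO$, and abbreviate $\zeta=\zeta_\eps$, $R=R_\zeta$, $\sigma=\sigma_\eps$. Substitute $\lambda_i=\zeta(x_i)$, and now put $M=\sum_i\delta_{x_i}$ and $\nu=M-N\sigma$. These are measures on $\sJ$, and $\nu$ has mass zero on each $\sJ_h$. Write $x^h$ for the points in $\sJ_h$. Since $R(x,x)=\ln\zeta'(x)$, the integrand of \eqref{Z} times the Jacobian is
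\[
\exp\big(\gamma M^{\otimes2}(R)-\gamma NM(\Vo\circ\zeta)+M(\phi)\big)\prod_h\Delta(x^h)^\beta,
\]
where
\begin{equation}\label{phi}
\phi=(1-\gamma)\ln\zeta'-\gamma N\,(V-\Vo)\circ\zeta .
\end{equation}
Insert $M=N\sigma+\nu$ and use \eqref{normal}. The integrand becomes $e^{N^2\Theta_\eps+N\sigma(\phi)}\,e^X\,w$, with
\[
X=\gamma\,\nu^{\otimes2}(R)+\nu(\phi),\qquad
w=\prod_h\Big(\Delta(x^h)^\beta\prod_ie^{-\gamma N_hQ_h(x_i^h)}\Big),\qquad
\Theta_\eps=-\gamma\Big(\sigma^{\otimes2}(R)+\sum_h\epsilon_hc_h\Big).
\]
Let $\mathbb E_0$ be the expectation for the density proportional to $w$. We have the exact formula
\begin{equation}\label{exact}
Z_\bN^{V;\sA_\eps}=e^{N^2\Theta_\eps+N\sigma(\phi)}\;\mathbb E_0[e^X]\;\prod_hZ_{N_h}^{Q_h;\sJ_h}.
\end{equation}

In the rest of this section, $\phi$ is any element of a bounded subset of $C^\infty(\sJ;\mathbb C)$. All estimates are uniform in $\phi$, in $\eps$ and in $t\in[0,1]$. We use unnormalised averages:
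\[
\langle P\rangle_t=\mathbb E_0[P\,e^{tX}],\qquad\cZ=\mathbb E_0\big[1+|e^X|\big].
\]

\begin{lemma}\label{rough}
For $f\in C^\infty(\sJ^k)$, we have $|\langle\nu^{\otimes k}(f)\rangle_t|\le C\|f\|_{C^k}N^{2k/3}\cZ$. For each neighbourhood $\sJ'$ of $\sI$ in $\sJ$, we have $\mathbb E_0\big[|e^{tX}|\,\mathbf 1_{\{\exists i:\,x_i\notin\sJ'\}}\big]\le e^{-cN}\cZ$.
\end{lemma}

\begin{proof}
Since $|e^{tX}|\le1+|e^X|$, it suffices to consider the weights $w$ and $|e^X|w$. The first is a product of reference ensembles. By \eqref{phi}, the second is the image under $\zeta^{-1}$ of a $\beta$-ensemble on $\sA_\eps$ with a real potential $\Vo+O(1/N)$. Proposition~\ref{apriori} applies to both. Its part (ii) gives the second claim.

Define $\|\nu\|$ with test functions in $C^1(\sJ)$. Passing to $\zeta_*\nu$ changes this norm by a bounded factor. By part (i), $\|\nu\|\le N^{2/3}$ outside an event of probability $e^{-cN^{4/3}}$ under either normalised weight, and $\|\nu\|\le2N$ always. Finally, integrating one variable at a time gives $|\nu^{\otimes k}(f)|\le C\|f\|_{C^k}\|\nu\|^k$.
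\end{proof}

\subsection{Integration by parts}

Let $k\ge1$ and $f\in C^\infty(\sJ^k)$, with variables $x$ and $y=(y_2,\dots,y_k)$. Let $\psi(\cdot,y)$ be the field $\psi_u$ for $u=(1-t\cK)^{-1}f(\cdot,y)$. By Lemma~\ref{inv}, $\psi$ is smooth in $(x,y,t,\eps)$. Put
\[
\tilde\psi(x)=\int\psi(x,y)\prod_{l=2}^k\dd\nu(y_l),\qquad
\psi^\flat(x)=\sum_{j=2}^k\int\partial_{y_j}\psi(x,y)\big|_{y_j=x}\prod_{l\ne j}\dd\nu(y_l).
\]
We write $\tilde\psi\,\partial_1R$ for the function $\tilde\psi(x)\,\partial_xR(x,x')$.

\begin{lemma}\label{loop}
Up to an error $O(e^{-cN}\cZ)$,
\begin{equation}\label{loopeq}
\big\langle\nu^{\otimes k}(f)\big\rangle_t=\Big\langle\frac1{2\gamma}\Big(\sigma+\frac\nu N\Big)\big((1-\gamma)\tilde\psi'+t\phi'\tilde\psi+\psi^\flat\big)+\frac1{2N}\,\nu^{\otimes2}\big(D\tilde\psi+2t\,\tilde\psi\,\partial_1R\big)\Big\rangle_t .
\end{equation}
\end{lemma}

\begin{proof}
Define $\mathcal D[\psi]$ by $\sum_i\partial_{x_i}\big(\tilde\psi(x_i)\,e^{tX}w\big)=\mathcal D[\psi]\,e^{tX}w$. Differentiating, and symmetrising the terms that come from $\Delta$, we find
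\begin{align*}
\mathcal D[\psi]={}&M\big((1-\gamma)\tilde\psi'+t\phi'\tilde\psi+\psi^\flat\big)\\
&+\gamma M^{\otimes2}(D\tilde\psi)-\gamma NM(\epsilon_hQ_h'\tilde\psi)+2\gamma t\,(M\otimes\nu)(\tilde\psi\,\partial_1R).
\end{align*}
The term $\psi^\flat$ accounts for the dependence of $\tilde\psi$ on $\nu$.

Insert $M=N\sigma+\nu$ in the second line. The term without $\nu$ is
\[
\gamma N^2\sum_h\epsilon_h^2\big(\sigma_h^{\otimes2}(D\tilde\psi)-\sigma_h(Q_h'\tilde\psi)\big).
\]
It vanishes. Indeed, for a real field $v$ which is zero at the hard edges, $\sigma_h(Q_h'v)-\sigma_h^{\otimes2}(Dv)$ is proportional to the derivative at $s=0$ of the reference energy of $(\mathrm{id}+sv)_*\sigma_h$, and $\sigma_h$ is the minimiser. The rest of the second line is
\[
2\gamma N\,\nu(\Xi_t\tilde\psi)+\gamma\,\nu^{\otimes2}\big(D\tilde\psi+2t\,\tilde\psi\,\partial_1R\big).
\]
Since $\nu$ annihilates locally constant functions, \eqref{Xi} gives $\nu(\Xi_t\tilde\psi)=-\nu^{\otimes k}(f)$. It remains to show that $\langle\mathcal D[\psi]\rangle_t=O(e^{-cN}\cZ)$.

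Let $\theta(x)$ be smooth, equal to $1$ on a neighbourhood $\sJ'$ of $\sI$, and zero at the endpoints of $\sJ$ outside $\sI$. Then $\theta\psi$ vanishes when $x$ is any endpoint of $\sJ$. For all $\beta>0$, the weight $w$ is absolutely continuous in each variable, with integrable derivatives. Hence $\langle\mathcal D[\theta\psi]\rangle_t=0$. Now $\mathcal D[\psi]-\mathcal D[\theta\psi]$ is $O(N^{k+1})$, and it vanishes when all the points lie in $\sJ'$. Lemma~\ref{rough} concludes the proof.
\end{proof}

\subsection{Expansion of the moments}

By a \emph{polynomial in $\phi$} we mean a finite sum of multilinear forms evaluated at $(\phi,\dots,\phi)$, each bounded for some $C^l$ norm and smooth in $(t,\eps)$.

\begin{proposition}\label{moments}
Let $f\in C^\infty(\sJ^k)$. For every $K\ge0$,
\[
\big\langle\nu^{\otimes k}(f)\big\rangle_t=\langle1\rangle_t\sum_{m=0}^KN^{-m}a_m+O(N^{-K-1}\cZ),
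\]
uniformly for $f$ in bounded sets. The coefficient $a_m$ is linear and continuous in $f$, and is a polynomial in $\phi$ of degree at most $k+m$. It does not depend on $K$ or $N$.
\end{proposition}

\begin{proof}
Call $N^{-m}\nu^{\otimes k}(f)$ a monomial of type $(k,m)$, and give it the weight $\frac23k-m$. By Lemma~\ref{rough}, a monomial of weight $d$ has average $O(N^d\cZ)$. If $k\ge1$, Lemma~\ref{loop} replaces it, inside $\langle\cdot\rangle_t$, by monomials of types
\[
(k-1,m),\quad(k,m+1),\quad(k-2,m),\quad(k-1,m+1),\quad(k+1,m+1).
\]
The third and fourth come from $\psi^\flat$ and are absent if $k=1$. In each case the weight drops by at least $\frac13$.

Start from $\nu^{\otimes k}(f)$ and repeat the substitution. After finitely many steps, every monomial has either type $(0,m)$ or weight at most $-K-1$. The latter go into the error. The former are constants, and $a_m$ is the sum of their coefficients. Since weights decrease, no chain of substitutions that ends at $(0,m)$ with $m\le K$ has been cut short. So $a_m$ does not depend on $K$.

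Each substitution is linear in the test function, smooth in $(t,\eps)$, and loses finitely many derivatives. It never increases $k-m$. A factor $\phi$ can only enter through the first two types, and these lower $k-m$ by one. This gives the bound on the degree.
\end{proof}

\subsection{Expansion of the tilt}

\begin{proposition}\label{tilt}
There are polynomials $A_m(\eps,\phi)$ in $\phi$, of degree at most $m+2$, such that for every $K\ge0$
\[
\mathbb E_0[e^X]=\exp\Big(\sum_{m=0}^KN^{-m}A_m(\eps,\phi)+O(N^{-K-1})\Big).
\]
\end{proposition}

\begin{proof}
Let $z(t)=\langle1\rangle_t$, so that $z(0)=1$ and $z'(t)=\langle X\rangle_t$. Apply Proposition~\ref{moments} to the two terms of $X$:
\[
z'(t)=a(t)z(t)+O(N^{-K-1}\cZ),\qquad a(t)=\sum_{m=0}^KN^{-m}a_m(t).
\]
Here $a_m(t)$ has degree at most $m+2$ in $\phi$, and $a(t)$ is bounded. Put $A_m=\int_0^1a_m(t)\,\dd t$. Variation of constants gives
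\begin{equation}\label{ode}
z(1)=\exp\Big(\sum_{m=0}^KN^{-m}A_m\Big)+O(N^{-K-1}\cZ).
\end{equation}
Use this first with $\Re\phi$ in place of $\phi$. This leaves $\cZ$ unchanged and makes $z(1)=\cZ-1$. Hence $\cZ\le C+C\cZ/N$, so $\cZ$ is bounded. For the original $\phi$, the exponential in \eqref{ode} is bounded away from zero, so the error can be moved into the exponent.
\end{proof}

\section{Fixed filling fractions: the partition function and the correlators}\label{partition}

\subsection{Asymptotics of the Selberg integrals}

We write $u_n\simeq v_n$ if $u_n-v_n$ has an asymptotic expansion in nonnegative powers of $\frac1n$. Put $\xi=\frac1{12}(\gamma+\gamma^{-1}-3)$.

\begin{lemma}\label{selberg}
If $\sS_h$ has $b_h\in\{0,1,2\}$ hard edges, then
\[
\ln Z_n^{Q_h;\sJ_h}\simeq-E_hn^2+\gamma n\ln n+\big((1-\gamma)\Ent[\sigma_h]+C_\gamma\big)n+\big(\tfrac12+(1+b_h)\xi\big)\ln n .
\]
\end{lemma}

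\begin{proof}
By Proposition~\ref{apriori}(ii), we may replace $\sJ_h$ by the whole domain of $Q_h$. Put $P_n=\prod_{j=1}^n\Gamma(1+\gamma j)/\Gamma(1+\gamma)$. The Selberg integral and its two limiting forms \cite[Chapter~17]{M} give
\begin{gather*}
\int_{\mathbb R^n}\Delta^\beta e^{-\sum x_i^2/2}\,\dd x=(2\pi)^{n/2}P_n,\qquad
\int_{\mathbb R_+^n}\Delta^\beta e^{-\sum x_i}\,\dd x=P_n\prod_{j=1}^n\Gamma(1-\gamma+\gamma j),\\
\int_{[0,1]^n}\Delta^\beta\,\dd x=P_n\prod_{j=1}^n\frac{\Gamma(1-\gamma+\gamma j)^2}{\Gamma(2-2\gamma+\gamma(n+j))}.
\end{gather*}
Let $\Lambda_a(n)=\sum_{j=j_0}^n\ln\Gamma(a+\gamma j)$, where $j_0$ is fixed with $a+\gamma j_0>0$, and let $d_n=\gamma n^2+(1-\gamma)n$. After an affine change of variables, for $b_h=0,1,2$ respectively,
\[
\ln Z_n^{Q_h;\sJ_h}+n\ln\Gamma(1+\gamma)\simeq\Lambda_1(n)+
\begin{cases}
\frac n2\ln(2\pi)-\frac12d_n\ln(4\gamma n),\\
\Lambda_{1-\gamma}(n)-d_n\ln(2\gamma n),\\
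2\Lambda_{1-\gamma}(n)+\Lambda_{2-2\gamma}(n)-\Lambda_{2-2\gamma}(2n)+d_n\ln2 .
\end{cases}
\]
Stirling's series and the Euler--Maclaurin formula give
\begin{gather*}
\Lambda_a(n)\simeq\tfrac\gamma2n^2\big(\ln(\gamma n)-\tfrac32\big)+\big(a+\tfrac{\gamma-1}2\big)\,n\big(\ln(\gamma n)-1\big)+\tfrac n2\ln(2\pi)+\kappa(a)\ln n,\\
\kappa(a)=\frac\gamma{12}+\frac{2a-1}4+\frac{6a^2-6a+1}{12\gamma}.
\end{gather*}
In particular $\kappa(1)=\frac12+\xi$ and $\kappa(1-\gamma)=\xi$, which gives the coefficient of $\ln n$. In each case the terms in $n^2\ln n$ cancel, and the leading terms are $-E_hn^2+\gamma n\ln n$. The coefficient of $n$ is $\gamma\ln\gamma+\ln(2\pi)-\ln\Gamma(1+\gamma)$ minus, respectively,
\[
(1-\gamma)\ln2+\tfrac{1+\gamma}2,\qquad(1-\gamma)\ln2+1,\qquad2(1-\gamma)\ln2+\gamma .
\]
By the table in \S\,\ref{ref}, this equals $(1-\gamma)\Ent[\sigma_h]+C_\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{fixed}}

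By Hypothesis~\ref{hyp}, the function \eqref{phi} has an expansion $\phi\sim\sum_{k\ge0}N^{-k}\phi_k$ in $C^\infty(\sJ)$. Its coefficients are smooth in $\eps$, and $\phi_0=(1-\gamma)\ln\zeta'-\gamma V^{\{1\}}\circ\zeta$. So Proposition~\ref{tilt} applies, both for $V$ and for $\Re V$.

We first pass from $\sA_\eps$ to $\sA$. Formula \eqref{exact} and Proposition~\ref{tilt} give $Z_\bN^{\Re V;\sA_\eps}\le C|Z_\bN^{V;\sA_\eps}|$. Proposition~\ref{apriori}(ii) gives
\[
|Z_\bN^{V;\sA}-Z_\bN^{V;\sA_\eps}|\le Z_\bN^{\Re V;\sA}-Z_\bN^{\Re V;\sA_\eps}\le e^{-cN}Z_\bN^{\Re V;\sA_\eps}.
\]
Therefore
\begin{equation}\label{compare}
Z_\bN^{V;\sA}=Z_\bN^{V;\sA_\eps}\big(1+O(e^{-cN})\big),\qquad Z_\bN^{\Re V;\sA}\le C\,|Z_\bN^{V;\sA}| .
\end{equation}

In \eqref{exact} we now insert Proposition~\ref{tilt}, the expansion of $\phi$, and Lemma~\ref{selberg} with $n=N\epsilon_h$. By Stirling's series, $\ln(N!/\prod_hN_h!)$ equals $-N\sum_h\epsilon_h\ln\epsilon_h-\frac g2\ln N$ plus an asymptotic series in $\frac1N$. All the coefficients are smooth in $\eps$, so we obtain an expansion of the form \eqref{fixedexp}. The coefficient of $N\ln N$ is $\gamma$, and that of $\ln N$ is $\sum_h(\frac12+(1+b_h)\xi)-\frac g2=\varkappa$.

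The coefficient of $N^2$ is $\Theta_\eps-\sum_h\epsilon_h^2E_h$. It equals $-E[\mu_\eps]$, by the definition of $R$ and the integral of \eqref{normal} against $\sigma$. The coefficient of $N$ is
\[
-\gamma\,\mu_\eps(V^{\{1\}})+(1-\gamma)\Big(\sigma(\ln\zeta')+\sum_h\epsilon_h\big(\Ent[\sigma_h]-\ln\epsilon_h\big)\Big)+C_\gamma ,
\]
and the large bracket is $\Ent[\zeta_*\sigma]=\Ent[\mu_\eps]$.

Finally, $\epsilon_h-\epsilon_{\star,h}$ is the integral of a fixed smooth cutoff function against $\mu_\eps-\mu_\star$. By \eqref{D} and the Cauchy--Schwarz inequality, $|\eps-\eps_\star|\le C\,\mathfrak D(\mu_\eps-\mu_\star)$. Hence
\begin{equation}\label{hess}
F_\star^{\{-2\}}-F_\eps^{\{-2\}}=\gamma\,\mu_\eps(U_\star)+\gamma\,\mathfrak D^2(\mu_\eps-\mu_\star)\ge c\,|\eps-\eps_\star|^2 .
\end{equation}
This proves the claims on the gradient and the Hessian. \qed

\subsection{Proof of Corollary~\ref{corr}}

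On $\sA$, replace $V$ by $V-\frac1{\gamma N}\sum_{j=1}^ns_j(z_j-\cdot)^{-1}$, with $s_j\in\mathbb C$ and $|s_j|\le1$. The correlator is the derivative $\partial_{s_1}\cdots\partial_{s_n}$ at $s=0$ of the logarithm of the partition function. The preceding proof is uniform in $s$ and $z$, and the error in \eqref{fixedexp} is holomorphic in $s$. By Cauchy's formula we may differentiate term by term.

Among the $\phi_k$, only $\phi_0$ depends on $s$, and it is affine in $s$. By \eqref{exact} and Proposition~\ref{tilt}, $F_\eps^{\{k\}}$ is then a polynomial of degree at most $k+2$ in $s$. So the terms with $k<n-2$ disappear. \qed

\section{Return to the initial model (Proof of Theorem~\ref{main})}\label{sum}

\subsection{Restricting the filling fractions}

Apply Proposition~\ref{apriori} with the single block $\sB$, the measure $\mu_\star$ and $\tilde Q=\Re V$. By (ii), all the points lie in $\sA$ except with probability $e^{-cN}$. When they do, $|\bN-N\eps_\star|\le C\|\nu\|$. So by (i), $\bN/N\in\cO$ except with a further probability $e^{-cN^2}$. With \eqref{compare}, we get
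\begin{equation}\label{restrict}
Z_N^{V;\sB}=\sum_{\bN/N\in\cO}\widehat Z_\bN^{V;\sA}+O\Big(e^{-cN}\sum_{\bN/N\in\cO}\big|\widehat Z_\bN^{V;\sA}\big|\Big).
\end{equation}
The same argument applies to $Z_N^{V;\sA}$.

\subsection{Summation}

Let $\mathfrak Z$ be the factor in front of the braces in Theorem~\ref{main}. For $\bn=\bN-N\eps_\star$ and $0<s\le1/N$, put
\[
\Psi_\bn(s)=\sum_{k=-2}^Ks^k\big(F_{\eps_\star+s\bn}^{\{k\}}-F_\star^{\{k\}}\big).
\]
Theorem~\ref{fixed} states that $\widehat Z_\bN^{V;\sA}=\mathfrak Z\,e^{\Psi_\bn(1/N)}\big(1+O(N^{-K-1})\big)$.

Since $(F_\star^{\{-2\}})'=0$, Taylor's formula with integral remainder shows that $\Psi_\bn$ is smooth up to $s=0$, with
\[
\Psi_\bn(0)=\ii\pi\,\bn\cdot\bm\tau_\star\bn+2\ii\pi\,\bm v_\star\cdot\bn,\qquad|\Psi_\bn^{(j)}(s)|\le C_j(1+|\bn|)^{j+2}.
\]
By \eqref{hess}, $\Re\Psi_\bn(s)\le C-c|\bn|^2$ on $[0,1/N]$. By the definition \eqref{T}, the Taylor coefficient of order $k\le K$ of $e^{\Psi_\bn}$ at $0$ is $T^{\{k\}}[\bn]\,e^{\Psi_\bn(0)}$. Taylor's formula for $e^{\Psi_\bn}$ therefore gives, with a smaller $c$,
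\[
\widehat Z_\bN^{V;\sA}=\mathfrak Z\,\Big(e^{\Psi_\bn(0)}\sum_{k=0}^KN^{-k}\,T^{\{k\}}[\bn]+O\big(N^{-K-1}e^{-c|\bn|^2}\big)\Big).
\]
Insert this in \eqref{restrict}. The errors add up to $O(N^{-K-1}|\mathfrak Z|)$. The points of $\mathbb Z^g-N\eps_\star$ that are missing from the sum have $|\bn|\ge cN$, so including them in the main term costs $O(e^{-cN^2}|\mathfrak Z|)$. Finally,
\[
\sum_{\bn\in\mathbb Z^g-N\eps_\star}T^{\{k\}}[\bn]\,e^{\Psi_\bn(0)}=T^{\{k\}}\Big[\frac{\nabla_{\bm v}}{2\ii\pi}\Big]\vartheta_N(\bm v_\star|\bm\tau_\star),
\]
which proves Theorem~\ref{main}. \qed

\begin{thebibliography}{BGK16}
\small
\bibitem[AGZ10]{AGZ} G.~Anderson, A.~Guionnet, O.~Zeitouni, \emph{An introduction to random matrices}, Cambridge University Press, 2010.
\bibitem[Bek15]{B} F.~Bekerman, \emph{Transport maps for $\beta$-matrix models in the multi-cut regime}, arXiv:1512.00302.
\bibitem[BFG13]{BFG} F.~Bekerman, A.~Figalli, A.~Guionnet, \emph{Transport maps for $\beta$-matrix models and universality}, arXiv:1311.2315.
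\bibitem[BLS17]{BLS} F.~Bekerman, T.~Lebl\'e, S.~Serfaty, \emph{CLT for fluctuations of $\beta$-ensembles with general potential}, arXiv:1706.09663.
\bibitem[BDE00]{BDE} G.~Bonnet, F.~David, B.~Eynard, \emph{Breakdown of universality in multi-cut matrix models}, J. Phys. A 33 (2000).
\bibitem[BGG26]{BGG} G.~Borot, V.~Gorin, A.~Guionnet, \emph{Macroscopic asymptotics in discrete beta-ensembles and random tilings}, arXiv:2601.16377.
\bibitem[BG13]{BG1} G.~Borot, A.~Guionnet, \emph{Asymptotic expansion of $\beta$ matrix models in the one-cut regime}, Comm. Math. Phys. 317 (2013), arXiv:1107.1167.
\bibitem[BG24]{BG2} G.~Borot, A.~Guionnet, \emph{Asymptotic expansion of $\beta$ matrix models in the multi-cut regime}, Forum Math. Sigma 12 (2024), e13, arXiv:1303.1045.
\bibitem[BGK13]{BGK1} G.~Borot, A.~Guionnet, K.~Kozlowski, \emph{Large-$N$ asymptotic expansion for mean field models with Coulomb gas interaction}, arXiv:1312.6664.
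\bibitem[BGK14]{BGK2} G.~Borot, A.~Guionnet, K.~Kozlowski, \emph{Asymptotic expansion of a partition function related to the sinh-model}, arXiv:1412.7721.
\bibitem[BPS95]{BPS} A.~Boutet de Monvel, L.~Pastur, M.~Shcherbina, \emph{On the statistical mechanics approach in the random matrix theory: integrated density of states}, J. Stat. Phys. 79 (1995), 585--611.
\bibitem[DLP26]{DLP} C.~Dworaczek Guera, G.~Lambert, L.~Peilen, \emph{Mesoscopic transition for $\beta$-ensembles at intermediary temperature}, arXiv:2609.25301.
\bibitem[Eyn09]{E} B.~Eynard, \emph{Large $N$ expansion of convergent matrix integrals, holomorphic anomalies, and background independence}, JHEP 03 (2009), 003.
\bibitem[Gui19]{G} A.~Guionnet, \emph{Asymptotics of random matrices and related models: the uses of Dyson--Schwinger equations}, CBMS Regional Conference Series 130, AMS, 2019.
\bibitem[GKL24]{GKL} A.~Guionnet, K.~Kozlowski, A.~Little, \emph{Asymptotic expansion of the partition function for $\beta$-ensembles with complex potentials}, arXiv:2411.10610.
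\bibitem[Joh98]{J} K.~Johansson, \emph{On fluctuations of eigenvalues of random Hermitian matrices}, Duke Math. J. 91 (1998), 151--204.
\bibitem[MM14]{MM} M.~Ma\"ida, \'E.~Maurel-Segala, \emph{Free transport-entropy inequalities for non-convex potentials and application to concentration for random matrices}, Probab. Theory Related Fields 159 (2014).
\bibitem[Meh04]{M} M.~L.~Mehta, \emph{Random matrices}, third edition, Elsevier, 2004.
\bibitem[ST97]{ST} E.~Saff, V.~Totik, \emph{Logarithmic potentials with external fields}, Springer, 1997.
\bibitem[Shc12]{S1} M.~Shcherbina, \emph{Fluctuations of linear eigenvalue statistics of $\beta$ matrix models in the multi-cut regime}, arXiv:1205.7062.
\bibitem[Shc13]{S2} M.~Shcherbina, \emph{Change of variables as a method to study general $\beta$-models: bulk universality}, arXiv:1310.7835.
\bibitem[Tik80]{T} A.~N.~Tikhomirov, \emph{On the convergence rate in the central limit theorem for weakly dependent random variables}, Theory Probab. Appl. 25 (1980).
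\end{thebibliography}

\end{document}
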